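\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}
\centerline{\LARGE\bf Exact decay rates and asymmetric transport}
\centerline{\LARGE\bf in the open bouncer model}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A ball bouncing on a sinusoidally vibrating plate is absorbed at certain phases of the cycle. Simulations have shown stretched exponential survival and asymmetric transport in this system. We prove both effects for the exact collision equations at large amplitude $\epsilon$. For a class of holes subject to no Markov condition, $\log P(t)\sim-\sqrt{At/\epsilon}$, where $A$ is the area of the negative part of a pressure function of the open standard map. We find $A$ explicitly up to $O(1/\epsilon)$, and it can differ from the Gaussian estimate by an arbitrarily large factor. With two holes, we give configurations in which one reflection probability has a smaller, explicit decay constant, or is bounded below by a multiple of $t^{-3}$, while the other three probabilities keep the constant $\sqrt{A/\epsilon}$.
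\end{abstract}

\section{Introduction}
A dynamical system is made open by removing trajectories that enter a prescribed set, the hole. The survival probability usually decays exponentially if the remaining motion is hyperbolic, and as a power if it is intermittent or mixed~\cite{APT}. With two holes, trajectories can be sorted by entrance and exit. Dettmann and Georgiou~\cite{DG} found that in the stadium billiard one reflection probability can then decay far more slowly than the other three transport probabilities.

Dettmann and Leonel~\cite{DL} took these questions to the bouncer model, which is time dependent and has unbounded velocities. Their simulations at $\epsilon=0.6$ showed two effects. A hole placed over elliptic islands produces asymmetric transport. Also, decay that is exponential in the number of collisions looks like $e^{-c\sqrt t}$ in continuous time. They supported the second observation by a heuristic Gaussian model of the velocity.

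Later studies of open Fermi accelerators~\cite{LKDCL,SGRT} are numerical or heuristic. Rigorous work on the bouncer concerns the closed system, for instance its unbounded and chaotic orbits~\cite{P,M}. The theory of hyperbolic maps with holes~\cite{DWY,DW} treats compact phase spaces in discrete time. We know of no earlier proof of either effect for the bouncer, and of no exact formula for $c$.

Theorem~\ref{t:esc} below proves the stretched exponential law and determines $c$. It requires large $\epsilon$ and a hole covering the two phases $\pm\pi/2$, near which hyperbolicity fails. The hole may be arbitrarily small if slow particles are also absorbed. For two families of larger holes, absorption depends on the phase alone, exactly as in~\cite{DL}. Theorem~\ref{t:tr} proves asymmetric transport by two mechanisms: a hyperbolic accelerator mode, for which all four decay constants are found, and an elliptic island.

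Our formula has the same shape as that of Duffy and Meyn~\cite{DM} for the area under an excursion of a random walk with negative drift. We use a linearly decreasing exponential tilt, as Perfilev and Wachtel~\cite{PW} did in sharpening that result. Here the increments are deterministic and correlated, they decide absorption, and they depend on the velocity. Our coding comes from the anti-integrable limit of Aubry and Abramovici~\cite{AA}. To handle hole edges in arbitrary position we split words into prefix, core and suffix, following Climenhaga and Thompson~\cite{CT}.

Section~\ref{s:model} codes the trajectories and constructs the pressure. Escape is treated in Sec.~\ref{s:esc} and transport in Sec.~\ref{s:tr}. Section~\ref{s:con} describes what remains open.

\section{The bouncer model and its symbolic description}\label{s:model}
Take gravity and frequency equal to one, let the plate have height $f(t)=\epsilon\cos t$, and put $K=4\epsilon$. Collision $n$ occurs at time $t_n$ and phase $\phi_n=t_n\bmod2\pi$, with outgoing velocity $v_n$. With $\Delta_n=t_{n+1}-t_n$, free fall gives
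\[
v_n=\frac{\Delta_n}{2}+d_n,\qquad d_n=\frac{f(t_{n+1})-f(t_n)}{\Delta_n}.
\]
The elastic law $v_n=\Delta_{n-1}-v_{n-1}+2\dot f(t_n)$ becomes
\begin{equation}\label{e:dyn}
\Delta_n-\Delta_{n-1}+E_n=-K\sin\phi_n,\qquad E_n=2(d_{n-1}+d_n).
\end{equation}
Since $|d_n|\le\min(\epsilon,2\epsilon/\Delta_n)$, we have
\begin{equation}\label{e:inc}
|\Delta_n-\Delta_{n-1}|\le2K,\qquad |E_n|\le2K/\min(\Delta_{n-1},\Delta_n).
\end{equation}
Conversely, a solution of \eqref{e:dyn} with all $\Delta_n>2K$ is a true trajectory. Indeed, at time $\tau$ from the nearer end of a flight, the ball is at least $\Delta_n\tau/4$ above the chord joining the two collisions, and the plate is at most $2\epsilon\tau$ above it.

The collision map $\mathcal B$ preserves $\hat v\,d\phi\,dv$, where $\hat v=v-\dot f(\phi)$ is the relative speed. Dropping $E_n$ from \eqref{e:dyn} gives the standard map
\begin{equation}\label{e:std}
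\phi_{n+1}+\phi_{n-1}\equiv F(\phi_n)\pmod{2\pi},\qquad F(x)=2x-K\sin x .
\end{equation}

The phases at which the plate reflects form the \emph{window} $W$. We assume throughout that $W$ is a finite union of open arcs, that $\pm\pi/2\notin\overline W$, and that $\sin\phi<0$ somewhere in $W$. Put $p=|W|/2\pi$, fix $\kappa>2p/(1-p)$, and define
\begin{equation}\label{e:Linf}
\Lambda_\infty(\theta)=\log\frac1{2\pi}\int_We^{-\theta\sin\phi}\,d\phi .
\end{equation}
Then $\Lambda_\infty(0)<0$, and we can fix $\Theta>0$ with $\Lambda_\infty(\Theta)>0$. We always take $0\le\theta\le\Theta$ and $K$ large in terms of $W,\kappa$. Constants $c,C,C_1,C_2$, and those in $O(1/K)$ and $O(1/L)$, depend only on $W,\kappa$. Primed constants may also depend on $K$, the holes, the initial distribution and the block length $L$ introduced below.

\paragraph{Letters.}
Represent $\phi_n$ by $x_n\in X=[-\pi/2,3\pi/2]$ and write $\Delta_n=2\pi k_n+x_{n+1}-x_n$. Then \eqref{e:dyn} reads
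\begin{equation}\label{e:rec}
F(x_n)=2\pi(k_n-k_{n-1})+x_{n-1}+x_{n+1}+E_n .
\end{equation}
Call $u_n=2\pi k_n/K$ the \emph{level}. It is \emph{allowed} if $Ku_n\ge\kappa\epsilon-2\pi$, which holds whenever $\Delta_n\ge\kappa\epsilon$. For fixed allowed levels, $E_n$ is a function of $(x_{n-1},x_n,x_{n+1})\in X^3$. Write $\partial_-,\partial_0,\partial_+$ for its three partial derivatives. Differentiation gives
\begin{equation}\label{e:E}
\|E_n\|_{C^1}\le\frac{C}{\min(u_{n-1},u_n)}\le C,\qquad|\partial_+E_n|\le\frac2\kappa+\frac CK .
\end{equation}

Let $c_0=\frac12\min_{\overline W}|\cos x|$. On each of the two intervals $X_\pm=\{x\in X:\pm\cos x\ge c_0\}$, the function $F$ is monotone and $|F'|\ge c_0K/2$. Choose $C_1$ so that $|x_{n-1}+x_{n+1}+E_n|\le c_0C_1/2$ always. A \emph{letter} is a point $\xi\in X_+\cup X_-$ with $F(\xi)\in2\pi\mathbb Z$ and $\dist(\xi,W)\le C_1/K$. It is \emph{interior} if $\xi\in W$ and $\dist(\xi,\partial W)>C_1/K$.

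By \eqref{e:rec}, a collision with $x_n\in\overline W$ between allowed levels determines a unique letter $\xi_n$ with $F(\xi_n)=2\pi(k_n-k_{n-1})$ and $|x_n-\xi_n|\le C_1/K$. Thus
\[
u_n=u_{n-1}+\sigma(\xi_n),\qquad\sigma(\xi)=F(\xi)/K=-\sin\xi+O(1/K),\qquad|\sigma|\le2 .
\]
For a word $w=\xi_1\cdots\xi_n$ put $\sigma(w)=\sum\sigma(\xi_i)$. Neighbouring letters are $2\pi(1+O(1/K))/|F'(\xi)|$ apart. So there are at most $CK$ letters, and
\begin{equation}\label{e:riem}
\sum_\xi\frac{e^{\theta\sigma(\xi)}}{|F'(\xi)|}=e^{\Lambda_\infty(\theta)}+O(1/K),
\end{equation}
whether the sum is over all letters or over the interior ones.

\begin{lemma}\label{l:code}
Fix a word $\xi_1\cdots\xi_n$ and a level $u_0$ such that $u_0,\dots,u_n$ are allowed. For any boundary values $x_0,x_{n+1}\in X$, equation \eqref{e:rec} has a unique solution with $|x_i-\xi_i|\le C_1/K$ for $1\le i\le n$. With $\rho=C/K$, two such solutions satisfy
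\begin{equation}\label{e:lip}
|x_i-x_i'|\le\rho^i|x_0-x_0'|+\rho^{n+1-i}|x_{n+1}-x_{n+1}'| .
\end{equation}
Moreover $\partial x_1/\partial x_{n+1}=m_1\cdots m_n$, where $m_0=0$ and
\begin{equation}\label{e:m}
m_i=\frac{1+\partial_+E_i}{F'(x_i)-\partial_0E_i-(1+\partial_-E_i)m_{i-1}}
=\frac{1+\partial_+E_i}{F'(\xi_i)}\,(1+O(1/K)).
\end{equation}
The same holds for the standard map, with $E_i=0$.
\end{lemma}
\begin{proof}
Use the branch of $F^{-1}$ through $\xi_i$. By the choice of $C_1$, the map $x_i\mapsto F^{-1}(F(\xi_i)+x_{i-1}+x_{i+1}+E_i)$ preserves the stated box. By \eqref{e:E} it contracts the maximum norm by $C/K$. This gives existence, uniqueness and smooth dependence on the boundary values.

The differences $\delta_i=|x_i-x_i'|$ satisfy $\delta_i\le\frac\rho2(\delta_{i-1}+\delta_{i+1})$. The right side of \eqref{e:lip} satisfies the reverse inequality, so \eqref{e:lip} follows from the maximum principle. Finally, linearising \eqref{e:rec} with $x_0$ fixed gives $dx_i=m_i\,dx_{i+1}$ by induction, with $|m_i|\le C/K$.
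\end{proof}

\paragraph{Weights.}
Let $g(w)=\prod|m_i|$, computed for the standard map with boundary values $0$. Changing the boundary values, and replacing $m_0$ by any number in $[-1,1]$, changes this product by at most a factor $C_2$. To see this, note that
\[
|\log(m_i/m_i')|\le C|x_i-x_i'|+\tfrac CK|m_{i-1}-m_{i-1}'|,\qquad
|m_i-m_i'|\le\tfrac CK|\log(m_i/m_i')|
\]
for $i\ge1$, and sum using \eqref{e:lip}. In particular $g(ww')$ is within a factor $C$ of $g(w)g(w')$.

Call a word \emph{possible} if its standard map solution $x_1,\dots,x_n$ lies in $\overline W$ for some boundary values. Call it \emph{safe} if the solution lies in $W$ for all boundary values. Subwords of possible words are possible, concatenations of safe words are safe, and interior letters are safe.

\begin{lemma}\label{l:high}
For each $L$ there is $R$ with the following property. Consider a block $w$ of $L$ consecutive letters in a bouncer solution from Lemma~\ref{l:code}, starting at a level at least $R$. Then:
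\begin{itemize}
\item the product of the $|m_i|$ over the block is within a factor $2C_2$ of $g(w)$;
\item if the phases of the block lie in $W$, then $w$ is possible;
\item if $w$ is safe, then the phases of the block lie in $W$.
\end{itemize}
\end{lemma}
\begin{proof}
There are finitely many words of length $L$. As the starting level tends to infinity, \eqref{e:E} shows that the $x_i$ and $m_i$ converge to their standard map values, uniformly in the boundary values and the incoming $m$. This gives the first claim. By compactness of $X^2$, a safe word stays inside $W$ by a positive margin, and a word that is not possible leaves $\overline W$ by a positive margin. This gives the other two.
\end{proof}

\paragraph{Pressure.}
For orbits of the standard map \eqref{e:std} define
\begin{equation}\label{e:press}
I_n(\theta)=\int_{\mathbb T^2}\prod_{i=1}^n\mathbf 1_W(\phi_i)e^{-\theta\sin\phi_i}\,d\phi_0\,d\phi_1,\qquad
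\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log I_n(\theta).
\end{equation}
Let $Z_n(\theta)$ be the sum of $g(w)e^{\theta\sigma(w)}$ over possible words of length $n$. Let $Z_n^s(\theta)$ be the same sum over safe words, with $Z_0^s=1$.

\begin{lemma}\label{l:press}
The limit \eqref{e:press} exists. It is convex and $2$-Lipschitz, $\Lambda=\Lambda_\infty+O(1/K)$, and
\begin{equation}\label{e:Z}
C^{-1}e^{n\Lambda(\theta)}\le Z_n^s(\theta)\le Z_n(\theta)\le Ce^{n\Lambda(\theta)} .
\end{equation}
\end{lemma}
\begin{proof}
The main step is to show $Z_n\le CZ_n^s$. Take a possible word and fix a solution in $\overline W$. Given an interval of indices $[a,b]$, call $i\in[a,b]$ \emph{critical} if
\[
\dist(x_i,\partial W)\le4\pi\rho^l,\qquad l=\min(i-a+1,\,b-i+1).
\]
If no index is critical, the subword on $[a,b]$ is safe by \eqref{e:lip}. Otherwise delete the $l$ letters from a critical index to the nearer end, inclusive. Starting from $[1,n]$ and repeating, we reach a safe, possibly empty, core.

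We claim that, given $l$, the side, and the word remaining after one deletion, there are at most $C^lK^{3l/4}$ choices for the deleted string. By symmetry suppose it occupies $[a,i]$, so that $b-i\ge l-1$. Fix the relevant point of the finite set $\partial W$. Then $\xi_i$ has at most $C$ values, which proves the claim for $l\le4$.

For $l\ge5$, two candidate solutions have $|x_i-x_i'|\le8\pi\rho^l$. Applying \eqref{e:lip} on $[i+1,b]$ gives $|x_{i+1}-x_{i+1}'|\le C\rho^{l-1}$. Iterating \eqref{e:std} backwards, for $0\le s\le(l-1)/4$ we get, on the circle,
\[
\dist(x_{i-s},x_{i-s}')\le C(K+3)^s\rho^{l-1}\le C\bigl((K+3)\rho^4\bigr)^{(l-1)/4}\le1/K .
\]
So at least $l/4$ of the deleted letters have at most $C$ values each. The others have at most $CK$ values, and the claim follows.

There are at most $4^d$ sequences of lengths and sides that delete $d$ letters in total. By \eqref{e:m}, each deleted letter carries weight at most $C/K$. Hence
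\[
Z_n\le C\sum_{d=0}^n(CK^{-1/4})^dZ^s_{n-d}.
\]
Appending $d$ interior letters to a safe word and using \eqref{e:riem} gives $Z_n^s\ge C^{-1}c^dZ^s_{n-d}$. For large $K$ the resulting geometric series converges, so $Z_n\le CZ_n^s$.

Now $CZ_n$ is submultiplicative and $Z_n^s/C$ is supermultiplicative. They therefore have a common growth rate $\Lambda$, and \eqref{e:Z} holds. Convexity and the Lipschitz bound are inherited from $n^{-1}\log Z_n$. Comparing with all words and with words of interior letters, \eqref{e:riem} and \eqref{e:m} give $\Lambda=\Lambda_\infty+O(1/K)$.

Finally, summing $F(x_i)=F(\xi_i)+x_{i-1}+x_{i+1}$ gives $-\sum\sin x_i=\sigma(w)+O(1/K)$. Changing variable from $x_1$ to $x_{n+1}$ for each word gives $cZ_n^s\le I_n\le CZ_n$, which identifies $\Lambda$ with \eqref{e:press}.
\end{proof}

Since $\Lambda(0)<0<\Lambda(\Theta)$, there is a unique zero $\theta_*\in(0,\Theta)$. Put
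\begin{equation}\label{e:A}
A=-\int_0^{\theta_*}\Lambda(\theta)\,d\theta ,
\end{equation}
and define $A_\infty$ in the same way from \eqref{e:Linf}. These are the integrals over $[0,\Theta]$ of the negative parts of $\Lambda$ and $\Lambda_\infty$, so $A=A_\infty+O(1/K)$.

\section{Escape from the open bouncer}\label{s:esc}
The ball is absorbed when it lands at a phase outside $W$, or when it ends a flight shorter than a cutoff $V\ge0$. So $V=0$ is the model of~\cite{DL}. Let $N$ be the largest $n\ge0$ such that $\phi_i\in W$ and $\Delta_{i-1}\ge V$ for all $1\le i\le n$. The lifetime is $T=t_{N+1}-t_0$, and the survival probability is $P(t)=\Pr(T>t)$.

An initial distribution is \emph{admissible} if it has a bounded density, its support is a bounded subset of $\{v\ge V/2+8\epsilon\}$, and the density is bounded below by a positive constant on some rectangle $I\times[v_1,v_1+2\pi]$. In particular $\Delta_0\ge V+14\epsilon$.

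\begin{theorem}\label{t:esc}
Assume one of the following:
\begin{itemize}
\item[(i)] $V\ge\kappa\epsilon$;
\item[(ii)] $V=0$, and $\sin\phi<0$ on $\overline W$;
\item[(iii)] $V=0$, and $W\subset(\pi-\frac13,\pi+\frac13)$.
\end{itemize}
For all $\epsilon\ge\epsilon_0(W,\kappa)$ and all admissible initial distributions, $\Pr(N>n)$ decays at least exponentially, and
\begin{equation}\label{e:main}
\lim_{t\to\infty}\frac{\log P(t)}{\sqrt t}=-\sqrt{\frac A\epsilon},\qquad A=A_\infty+O(1/\epsilon).
\end{equation}
The same limit holds if the exit phase $\phi_{N+1}$ is required to lie in a given arc of the hole.
\end{theorem}

The constant depends on neither the cutoff nor the initial distribution. As an example, two equal holes at $\pm\pi/2$ of total length $h$ give $\Lambda_\infty=-h/2\pi+\theta^2/4+O(h^2+\theta^4)$. Hence $A_\infty\sim\frac43(h/2\pi)^{3/2}$ as $h\to0$.

The argument of~\cite{DL} minimises $\gamma n+c_1t^2/n^3$ over $n$, where $\gamma$ is the escape rate. The Gaussian value of $c_1$ is $3/(2K^2s^2)$, where $s^2$ is the variance of $\sin\phi$ per collision. The outcome is \eqref{e:main} with $\Lambda$ replaced by the parabola $-\gamma+s^2\theta^2/2$, that is, with $A_G=(2\gamma)^{3/2}/(3s)$ in place of $A$.

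This agrees with the small hole limit above, but fails in general. For $W=(\pi-\ell,\pi+\ell)$ and $\epsilon\to\infty$ we have $\gamma=\log(\pi/\ell)$, and $s\sim\ell/\sqrt3$ for small $\ell$. The bound $\Lambda_\infty\le-\gamma+\ell\theta$ gives $A_\infty\ge\gamma^2/2\ell$, so $A_\infty/A_G\to\infty$ as $\ell\to0$. The reason appears in the proof: survivors make of order $\sqrt t$ collisions and reach speeds of the same order, far outside the central limit range.

\paragraph{Reduction to case (i).}
We prove case (i) using only the weaker starting condition $\Delta_0\ge V+3K$. It is then enough to show, in the other two cases, that imposing a suitable cutoff $\kappa\epsilon\le2\epsilon$ changes nothing.

In case (ii), $p<1/2$ and we take $\kappa=2$. Suppose $\Delta_{n-1}\ge3K$ and $\phi_n\in W$. Then \eqref{e:inc} gives $\Delta_n\ge K$ and $|E_n|\le2$, so $\Delta_n>\Delta_{n-1}$ by \eqref{e:dyn}. The cutoff is never reached.

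In case (iii), $p<1/3$ and we take $\kappa=1$. A flight from $W$ to $W$ is either short, with $\Delta<2/3$, or long, with $\Delta>5$. The relative acceleration is at most $1+\epsilon$ in size, so a short flight starts with $\hat v\le(1+\epsilon)/3$.

A flight with $\Delta>5$ leaving phase $\pi+z\in W$ must clear the plate at phase $\pi+2$. So $v\ge\epsilon(\cos z-\cos2)/(2-z)\ge1.36\,\epsilon/(2-z)$. This gives $v\ge0.58\epsilon$ and $\hat v=v-\epsilon\sin z\ge0.35\epsilon$. By time reversal, such a flight arriving in $W$ has relative speed at least $0.35\epsilon$ there. Collisions preserve relative speed, so for $\epsilon>20$ neither the first flight nor a long one can be followed by a short one. Long flights have $|d|\le0.012\epsilon$, and hence $\Delta=2(v-d)\ge\epsilon$, as required.

\paragraph{Upper bound.}
This part uses only that the initial density is bounded and has bounded support. Then $k_0$ takes finitely many values. For given $k_0$ and a word of length $n$, Lemma~\ref{l:code} parametrises the initial conditions by $(x_0,x_{n+1})$, with
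\begin{equation}\label{e:jac}
d\phi_0\,dv_0=\Bigl|\frac12+\frac{\partial d_0}{\partial x_1}\Bigr|\prod_{i=1}^n|m_i|\;dx_0\,dx_{n+1}.
\end{equation}
The first factor is bounded, and it is at least $1/4$ if $\Delta_0\ge2K$. By \eqref{e:E} and \eqref{e:m},
\[
|m_i|\le\bar g(\xi_i),\qquad\bar g(\xi)=\frac{1+2/\kappa+C/K}{|F'(\xi)|}.
\]
By \eqref{e:riem} and the choice of $\kappa$, we have $q:=\sum_\xi\bar g(\xi)=p(1+2/\kappa)+O(1/K)<1$. Thus $\Pr(N>n)\le C'q^n$.

Choose $B$ with $B\log(1/q)>\sqrt{A/\epsilon}$. It remains to bound the probability that $T>t$ and $N\le B\sqrt t$. On this event every flight has length $O(\sqrt t)$, by \eqref{e:inc}.

Fix $L$, and take $R$ from Lemma~\ref{l:high}, enlarged so that $R\ge L^2$ and $R\ge u_0$. Split the first $ML$ letters, where $M=\lfloor(N-1)/L\rfloor$, into blocks $w_0,\dots,w_{M-1}$ of length $L$. Put $U_a=u_{aL}$, so that $U_{a+1}=U_a+\sigma(w_a)$. Then
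\[
T\le KL\sum_{a<M}U_a+O(\sqrt t).
\]

At low levels the dynamics is not close to the standard map, so we switch the tilt off there. Let $\chi$ vanish for $u\le R$, with $\chi'$ rising linearly from $0$ to $1$ on $[R,2R]$ and equal to $1$ afterwards. Then $\chi(u)\ge u-2R$. Since $|\sigma(w_a)|\le2L$ and $R\ge L^2$,
\begin{equation}\label{e:chi}
\chi(U_{a+1})-\chi(U_a)\le\chi'(U_a)\sigma(w_a)+2 .
\end{equation}
Let $J=\{a<M:U_a\ge2R\}$. If $T>t$, then
\[
\sum_{a\in J}\chi(U_a)\ge\tau:=\frac t{KL}-C'\sqrt t ,
\]
and in particular $J$ is nonempty for large $t$.

Fix $k_0$, $M$ and $J$, and set $\theta_a=\theta_*\,|\{a'\in J:a'>a\}|/|J|$. Since $\chi(U_0)=0$, summation by parts and \eqref{e:chi} give
\[
\frac{\theta_*\tau}{|J|}\le\sum_{a<M}\theta_a\bigl(\chi(U_{a+1})-\chi(U_a)\bigr)
\le\sum_{a<M}\theta_a\chi'(U_a)\sigma(w_a)+2\theta_*M .
\]
By \eqref{e:jac}, the probability of this case is therefore at most
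\[
C'e^{-\theta_*\tau/|J|+2\theta_*M}\sum_{w_0,\dots,w_{M-1}}\ \prod_{a<M}G_a\,e^{\theta_a\chi'(U_a)\sigma(w_a)} ,
\]
where the sum is over words consistent with $J$. If $U_a\ge R$, then $w_a$ is possible and $G_a=2C_2g(w_a)$, by Lemma~\ref{l:high}. Otherwise $G_a$ is the product of $\bar g$ over the block.

The level $U_a$ depends only on earlier blocks, so we can sum over the blocks from last to first. By \eqref{e:Z}, the sum over $w_a$ is at most:
\begin{itemize}
\item $Ce^{L\Lambda(\theta_a)}$ if $a\in J$;
\item $C$ if $R\le U_a<2R$, because $\Lambda\le0$ on $[0,\theta_*]$;
\item $q^L\le1$ if $U_a<R$.
\end{itemize}
For $a\in J$ the $\theta_a$ are equally spaced in $[0,\theta_*)$. So $\sum_{a\in J}\Lambda(\theta_a)\le-|J|A/\theta_*+2\theta_*$. The probability is thus at most
\[
C'C^M\exp\Bigl(-\frac{\theta_*\tau}{|J|}-\frac{L|J|A}{\theta_*}\Bigr)\le C'C^Me^{-2\sqrt{LA\tau}} .
\]
There are at most $2^M$ sets $J$, and $M\le B\sqrt t/L$. Summing over $k_0$, $M$ and $J$, we find
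\[
\limsup_{t\to\infty}t^{-1/2}\log P(t)\le-2\sqrt{A/K}+CB/L .
\]
Let $L\to\infty$ and recall that $K=4\epsilon$.

\paragraph{Lower bound.}
Put $\Lambda_L=L^{-1}\log(Z_L^s/2C_2)$. This function is smooth and convex, and equals $\Lambda+O(1/L)$ by \eqref{e:Z}. For large $L$ define its zero $\theta_L$ and its area $A_L$ as in \eqref{e:A}, so that $A_L\to A$. Fix $L$ and $\eta>0$, and let $M\to\infty$.

Set $\theta_a=\theta_L(1-a/M)$. Choose safe blocks $w_0,\dots,w_{M-1}$ of length $L$ independently, with probabilities
\begin{equation}\label{e:tilt}
\frac{g(w_a)}{2C_2}\exp\bigl(\theta_a\sigma(w_a)-L\Lambda_L(\theta_a)\bigr).
\end{equation}
The mean of $\sigma(w_a)$ is $L\Lambda_L'(\theta_a)$. Let $S_a=\sum_{a'<a}\sigma(w_{a'})$. By Kolmogorov's inequality, with probability at least $1/2$,
\begin{equation}\label{e:path}
\Bigl|S_a+\frac{LM}{\theta_L}\Lambda_L(\theta_a)\Bigr|\le M^{2/3}\qquad(0\le a\le M).
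\end{equation}
Call such a sequence \emph{good}. For good sequences,
\[
\sum_{a=1}^MS_a=\frac{LM^2A_L}{\theta_L^2}+o(M^2),\qquad
\sum_{a<M}\theta_a\sigma(w_a)=\frac{\theta_L}M\sum_{a=1}^MS_a=\frac{LMA_L}{\theta_L}+o(M).
\]
Also $L\sum_a\Lambda_L(\theta_a)=-LMA_L/\theta_L+o(M)$. Removing the tilt in \eqref{e:tilt} gives
\begin{equation}\label{e:good}
\sum_{\rm good}\ \prod_{a<M}\frac{g(w_a)}{2C_2}\ge\exp\Bigl(-\frac{2LMA_L}{\theta_L}-o(M)\Bigr).
\end{equation}

We now realise these sequences by trajectories. Take an interior letter $\xi_+$ with $\sigma(\xi_+)>0$, and put $\lceil\eta M\rceil$ copies of it before each good sequence. Let $n$ be the total length. Increasing $k_0$ by one increases $v_0$ by $\pi+O(1/K)$. So there are $k_0$ and an arc $I'\subset I$ such that $v_0\in[v_1,v_1+2\pi]$ whenever $x_0\in I'$ and $|x_1-\xi_+|\le C_1/K$. Let $x_0$ range over $I'$ and $x_{n+1}$ over the prescribed exit arc.

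By \eqref{e:path}, $S_a\ge-M^{2/3}$. For large $M$, therefore, all levels are at least $u_0$, and all levels after the prefix exceed $R$. Every flight is longer than $\max(V,2K)$, so the solutions in Lemma~\ref{l:code} are true trajectories. They stay in $W$ during the prefix because $\xi_+$ is interior, and afterwards by Lemma~\ref{l:high}. Hence $N=n$.

Along these trajectories $|\partial_+E_i|\le1/2$, so $|m_i|\ge1/(CK)$. In particular the parametrisation \eqref{e:jac} is one-to-one. Different words give disjoint sets of initial conditions. By \eqref{e:jac}, Lemma~\ref{l:high} and \eqref{e:good}, their total probability is at least
\[
\exp\bigl(-2LMA_L/\theta_L-C'\eta M-o(M)\bigr),
\]
with $C'$ independent of $\eta$. Their lifetimes satisfy
\[
T\ge KL\sum_aS_a-O(M)=KA_L(LM/\theta_L)^2+o(M^2).
\]
Taking $M\sim(1+\eta)(\theta_L/L)\sqrt{t/(KA_L)}$ makes $T>t$. Letting $t\to\infty$, then $\eta\to0$, then $L\to\infty$ proves the lower bound and Theorem~\ref{t:esc}.\qed

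\section{Transmission and reflection probabilities}\label{s:tr}
Divide the absorbing phases into two holes $H_1,H_2$, each containing an arc. A particle entering through $H_i$ starts uniformly on $H_i\times[v_1,v_1+2\pi]$, with $v_1\ge V/2+8\epsilon$. Let $P_{ij}(t)$ be the probability that it has $T>t$ and $\phi_{N+1}\in H_j$.

Under the hypotheses of Theorem~\ref{t:esc}, all four $P_{ij}$ obey \eqref{e:main}. To get different rates we open narrow slits near $\pm\pi/2$, surrounded by hole 1.

Suppose $\overline W\subset(\pi/2,3\pi/2)$, and fix $h>0$ with $\dist(W,\{\pm\pi/2\})>2h$. Let $D$ be the open $h$-neighbourhood of $\{\pm\pi/2\}$, and let $Y\subset D$ consist of one or two open arcs. The reflecting phases are now $W\cup Y$, and
\[
H_1=D\setminus Y,\qquad H_2=\mathbb T\setminus(D\cup W).
\]
The constant $A$ still refers to $W$ alone.

\begin{theorem}\label{t:tr}
Fix $b_0>0$, and let $\nu$ be an integer that is large in terms of $W,h,b_0$. In each case below take $r>0$ sufficiently small, and then $V$ sufficiently large.
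\begin{itemize}
\item[(a)] Let $K\sin\beta=-2\pi\nu$ and $K\cos\beta=-b$, with $0<b<b_0$. Put $Y=(\beta-r,\beta+r)$ and define $\lambda>0$ by $2\cosh\lambda=2+b$. Then
\[
\lim_{t\to\infty}\frac{\log P_{11}(t)}{\sqrt t}=-\min\Bigl\{\frac\lambda{\sqrt{\pi\nu}},\sqrt{\frac A\epsilon}\Bigr\}.
\]
\item[(b)] Let $K\sin\beta-4\beta=2\pi\nu$ and $K\cos\beta=b$, with $0<\beta<\pi/2$ and $2.2<b<2.8$. There are arbitrarily small $r'>0$ such that, for $Y=(\beta-r,\beta+r')\cup(-\beta-r,-\beta+r)$ and all large $t$,
\[
P_{11}(t)\ge c't^{-3}.
\]
\end{itemize}
In both cases $t^{-1/2}\log P_{ij}(t)\to-\sqrt{A/\epsilon}$ for $(i,j)\ne(1,1)$.
\end{theorem}

In each case $K$ is a strictly monotone function of $b$, so every large $\nu$ gives an interval of amplitudes. In (a) the rates differ exactly when $\lambda^2<\pi\nu A/\epsilon$, and this threshold tends to $2A_\infty$ as $\nu\to\infty$. In (b), elliptic islands coexist with accelerating chaotic orbits, which is the situation considered in~\cite{DL}.

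\paragraph{Hole 1 separates the two kinds of orbit.}
In both cases $\beta$ is $O(b/K)$-close to one of $\pm\pi/2$. In (a) we have $F(\beta)\equiv2\beta$, and in (b) we have $F(\pm\beta)\equiv\mp2\beta$. So we may assume that $Y$ lies within $h/4$ of $\{\pm\pi/2\}$, and that $F(Y)$ lies within $h/4$ of $\pi$ modulo $2\pi$. By \eqref{e:inc} we may also assume $|E_n|\le h/4$ for $1\le n\le N$.

If $\phi_n\in Y$ for such an $n$, then \eqref{e:rec} puts $\phi_{n-1}+\phi_{n+1}$ within $h/2$ of $\pi$. The reflection $\phi\mapsto\pi-\phi$ fixes $\pm\pi/2$ and exchanges the two half circles between them. Hence if one neighbour of $\phi_n$ lies in $Y$, the other lies in $D$. If one lies in $W$, the other lies in $H_2$. There are consequently only two kinds of orbit.
\begin{itemize}
\item Two consecutive phases among $\phi_1,\dots,\phi_N$ lie in $Y$. Then all of them do, and $\phi_0,\phi_{N+1}\in D$. Such \emph{slit orbits} can contribute only to $P_{11}$.
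\item Otherwise $\phi_2,\dots,\phi_{N-1}\in W$.
\end{itemize}

For the second kind, restart at collision 1. By invariance of $\hat v\,d\phi\,dv$, the pair $(\phi_1,v_1)$ of phase and velocity at that collision has a bounded density with bounded support. Let $N'$ and $T'$ be the collision count and lifetime of the restarted orbit for the window $W$. By \eqref{e:inc}, $T\le T'+C'(N'+1)$. So $T>t$ forces either $N'>B\sqrt t$ or $T'>t-C'\sqrt t$, and the upper bound of Sec.~\ref{s:esc} applies. The orbits built for the lower bound never land in $Y$, and they can enter and leave through either hole.

Orbits of the second kind therefore contribute $\exp(-(1+o(1))\sqrt{At/\epsilon})$ to each $P_{ij}$. It remains to treat slit orbits.

\paragraph{The accelerator mode.}
In case (a), represent phases as $x_i=\beta+z_i$. We have $F(\beta)=2\beta+2\pi\nu$ and $F'(\beta)=2+b$. Take $r$ so small that $F'\ge2+b/2$ on $\overline Y$. Take $V$ so large that $\|E_i\|_{C^1}$ is much smaller than $br$. When three consecutive phases are within $(1+b/8)r$ of $\beta$, equation \eqref{e:rec} forces $k_i-k_{i-1}=\nu$ and becomes
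\[
F(\beta+z_i)-F(\beta)=z_{i-1}+z_{i+1}+E_i .
\]
For boundary values $|z_0|,|z_{n+1}|\le(1+b/8)r$, solving for $z_i$ defines a contraction of $[-r,r]^n$ into its interior. So there is a unique solution in this box. It has $\Delta_i=\Delta_0+2\pi\nu i+O(1)$, and its duration is $\pi\nu n^2+O(n)$.

Consequently $\|E_i\|_{C^1}\to0$ as $i\to\infty$. The inequality $(2+b/2)|z_i|\le|z_{i-1}|+|z_{i+1}|+|E_i|$ and the maximum principle show that $z_i\to0$ uniformly as $\min(i,n-i)\to\infty$. The recursion in \eqref{e:m} keeps $m_i$ in a compact subinterval of $(0,1)$ and is a contraction there. In the same limit it tends to $m\mapsto1/(2\cosh\lambda-m)$, whose fixed point in $(0,1)$ is $e^{-\lambda}$. Hence $\prod m_i=e^{-\lambda n+o(n)}$, uniformly in the boundary values.

Take $r<z_0,z_{n+1}<(1+b/8)r$, so that both end phases lie in $H_1$, and choose $k_0$ so that $v_0$ is in the initial range. By \eqref{e:jac}, slit orbits with $N=n$ that return to $H_1$ have probability at least $e^{-\lambda n+o(n)}$. Conversely, use $z_1$ and $z_n$ as boundary values, together with the bounded density at collision 1. This shows that slit orbits with $N\ge n$ have probability at most $e^{-\lambda n+o(n)}$. Since $T=\pi\nu N^2+O(N)$, part (a) follows.

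\paragraph{The elliptic island.}
In case (b), the bouncer has an exact orbit of period two for each large $k$. Its phases are $\pm\beta$, and its flights are $2\pi k-2\beta$ and $2\pi(k+\nu)+2\beta$. The two collision heights are equal, so $E_n=0$ and \eqref{e:dyn} holds. Choose $k$ so that the velocity $\pi k-\beta$ at phase $\beta$ lies in the interior of the initial range. As $V$, and hence $k$, tends to infinity, $\mathcal B^2$ near this point converges with all derivatives to the second iterate of the standard map.

For the standard map, the substitution $\phi_n=(-1)^n(\beta+z_n)$ gives
\[
z_{n+1}+z_{n-1}=2\cos\alpha\,z_n+e_2z_n^2+e_3z_n^3+\cdots,
\]
where $2\cos\alpha=b-2$, $e_2=-\frac12K\sin\beta$ and $e_3=-b/6$. Since $0.1<\cos\alpha<0.4$, the multipliers $e^{\pm2i\alpha}$ of the second iterate are not roots of unity of order at most four.

Insert $z_n=\zeta\cos n\tilde\alpha+\zeta^2(a_0+a_2\cos2n\tilde\alpha)+\cdots$. The second order terms give $a_0=e_2/(4-4\cos\alpha)$ and $a_2=e_2/(4\cos2\alpha-4\cos\alpha)$. The first harmonic at third order gives
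\[
2\cos\tilde\alpha-2\cos\alpha=\zeta^2\left[\frac{e_2^2\,(1+4\cos\alpha)}{4(1-\cos\alpha)(1+2\cos\alpha)}+\frac34e_3\right]+O(\zeta^4).
\]
The bracket is positive for large $K$, so the twist is nonzero. By continuity, nonresonance and nonzero twist also hold for $\mathcal B^2$ when $V$ is large.

We apply Moser's twist theorem~\cite[\S\S32--34]{SM}. Under these two conditions, an elliptic fixed point of an analytic area-preserving map is surrounded by arbitrarily small analytic invariant curves. After rescaling they are $C^2$-close to an ellipse, and on each the map is analytically conjugate to a rotation. On a small annulus whose unperturbed rotation numbers fill an interval of length $\delta$, every rotation number in the middle half of that interval with Diophantine constant of order $\delta$ is realised.

We may take a rotation number $\omega=(l+\sqrt2)/Q$, with integers $l,Q$ and $Q$ of order $1/\delta$. Writing $\|\cdot\|$ for distance to the integers, it satisfies $\|n\omega\|\ge\|n\sqrt2\|/Q\ge c'/n$.

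First choose an invariant curve $\Gamma_1$ so small that its interior has phases within $r$ of $\beta$ and velocities in the initial range, and the image of its interior has phases within $r$ of $-\beta$. Inside it choose a curve $\Gamma$ with rotation number $\omega$ as above. Define $r'$ by $\beta+r'=\max_\Gamma\phi$.

An orbit inside $\Gamma_1$ can be absorbed only in the cap $\{\phi\ge\beta+r'\}$, which lies in $H_1$. By Poincar\'e recurrence for $\mathcal B^2$ inside $\Gamma_1$, almost every orbit starting in the cap returns to it, and so is counted in $P_{11}$.

Use coordinates $(\psi,y)\in(\mathbb R/\mathbb Z)\times\mathbb R$ near $\Gamma=\{y=0\}$, with $y>0$ outside and $\psi=0$ at the point where $\phi$ is maximal. Choose $\psi$ to conjugate the motion on $\Gamma$ to the rotation, and scale $y$ so that the invariant area form equals $d\psi\,dy$ along $\Gamma$. Area preservation then gives
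\[
\mathcal B^2(\psi,y)=\bigl(\psi+\omega+O(y),\ y+O(y^2)\bigr).
\]
The tangency of $\Gamma$ with the edge of the cap is quadratic. So the part of the cap with $y\le\delta$ has probability at least $c'\delta^{3/2}$, and the part with $y\le2\delta$ lies in $\|\psi\|\le C'\sqrt\delta$.

Start in the first of these sets, and let $1\le n\le\eta\delta^{-1/2}$ with $\eta<1$. For small $\delta$, after $n$ iterations of $\mathcal B^2$ we have $0\le y\le2\delta$ and $\psi=\psi_0+n\omega+O(n\delta)$. A return to the cap would require $\|n\omega\|\le C'\sqrt\delta$. But $\|n\omega\|\ge c'\sqrt\delta/\eta$, so a return is impossible once $\eta$ is fixed small enough. Each iteration takes time greater than one. Taking $\delta=(\eta/t)^2$ gives $P_{11}(t)\ge c't^{-3}$, which completes the proof of Theorem~\ref{t:tr}.\qed

\section{Conclusion}\label{s:con}
At large amplitude, and for the holes considered here, the stretched exponential survival observed in~\cite{DL} is a true asymptotic law of the exact bouncer. Its constant is determined by the whole negative part of the pressure $\Lambda$, which contains more information than the escape rate and the diffusion coefficient. The orbits \eqref{e:path} that attain this constant have a velocity profile given by the graph of $-\Lambda$ read backwards.

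All four transport probabilities share this constant until one hole shields a slower set. A hyperbolic accelerator mode is enough for that, so asymmetric transport does not need sticky orbits. An elliptic island touching the hole makes the asymmetry much stronger, and excludes any stretched exponential law for $P_{11}$.

Several questions remain. Our results do not cover the amplitude $\epsilon=0.6$ simulated in~\cite{DL}, and they do not explain the stretched exponential reported there for $P_{11}$ in discrete time. For small holes, and in Theorem~\ref{t:tr}, we need the cutoff $V$, because we do not control repeated and grazing collisions at low speed. In Theorem~\ref{t:tr}(b) the bound $t^{-3}$ is one-sided and requires a specially placed edge. Finally, we have not determined the subleading factor in \eqref{e:main}, which for random walks is a power of $t$~\cite{PW}.

\end{document}
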